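\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\val}{val}
\def\R{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Alternating Paths and Polygons Among Disjoint Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the simple paths and polygons that can be obtained from $n$ pairwise-disjoint segments in the plane by keeping some of the segments and joining their endpoints, so that kept segments and new edges alternate.
Pach and Pinchasi proved in 2005 that there is always such a path through $\Omega(n^{1/3})$ segments, and that for some sets every such path has $O(\sqrt n)$ segments.
We close this gap by showing that the correct order is $\Theta(\sqrt n)$.
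The result follows from a stronger inequality of Dilworth type: for every $k$, either more than $k$ of the segments can be completed to an alternating polygon, or $\Omega(n/k)$ of them can be completed to an alternating path that zigzags along a line.
We also show that this trade-off is tight, up to a constant factor, over its whole range.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ pairwise-disjoint segments in the plane, no three of whose endpoints are collinear.
An \emph{alternating path} of $S$ is a simple polygonal path whose edges are, in turn, segments of $S$ and \emph{links}, that is, new segments joining two endpoints.
\emph{Alternating polygons} are defined in the same way.
A link is allowed to cross the segments of $S$ that are not used.
How many segments can always be placed on one alternating path?
What does a set look like if it has no large alternating polygon?
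The first question was studied by Pach and Pinchasi~\cite{PP05}.

Both questions belong to the study of how a plane matching can be completed to a path or a polygon.
Deciding whether all the segments lie on one alternating polygon is NP-complete~\cite{AKKRST22}, and parallel chords of a circle have no alternating polygon with more than two segments.
If the links must avoid \emph{all} the segments of $S$, the longest alternating path has length $\Theta(\log n)$ in the worst case~\cite{HT03}, and $\Theta(\sqrt n)$ for axis-parallel segments~\cite{Tot03}.
A related problem asks for a polygon on the endpoints of many segments that contains each of them as an edge or an internal diagonal.
For it, Pach and Rivera-Campo~\cite{PR98} obtained $\Omega(n^{1/3})$ segments, and Akitaya et al.~\cite{AKKRST22} obtained $\Omega(\sqrt n)$.

Let $\alpha(S)$ be the largest number of segments on an alternating path of $S$, and let $\alpha^{\min}(n)$ be its minimum over all sets of $n$ segments.
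The bounds of~\cite{PP05} are
\[ \alpha^{\min}(n)=\Omega(n^{1/3}) \quad\text{and}\quad \alpha^{\min}(n)=O(n^{1/2}), \]
and we know of no published improvement of either exponent.
When the endpoints are in convex position, the problem is a question about caterpillars in trees, which was solved exactly by Jiang, Jiang and Jiang~\cite{JJJ21}.

In this paper we prove that $\alpha^{\min}(n)=\Theta(\sqrt n)$, and we do so by answering the second question above.
Call an alternating path a \emph{zigzag} if some line crosses all its segments, in the order in which the path visits them, and meets none of its links.
Let $\zeta(S)$ and $\pi(S)$ be the largest number of segments on a zigzag and on an alternating polygon, respectively.
We show that
\[ \zeta(S)\,\pi(S)=\Omega(n) \]
for every $S$.
Zigzags and polygons thus play the roles that chains and antichains have in Dilworth's theorem~\cite{Dil50}.
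For instance, every set whose alternating polygons have bounded size behaves like the parallel chords above: it has a zigzag of linear length.

Our starting point is the argument by which Fabila-Monroy et al.~\cite[Theorem~1]{FGH18} count colored ray configurations.
From disjoint segments crossing a line, they select with the Erd\H{o}s--Szekeres Theorem a subfamily with monotone slopes.
These segments extend to disjoint rays, which leaves room for independent local choices.
The same selection appears in~\cite{PR98,AKKRST22}.
For us, the disjoint rays guarantee that all links between consecutive segments on one side of the line are available.

This yields paths inside vertical slabs, and the difficulty is to join them.
In~\cite{AKKRST22} the contributions of disjoint slabs can be added.
For paths this is false, because a family of nested chords can be a dead end.
We therefore isolate two structures (Section~\ref{sec:stacks}).
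A \emph{tower} is a sequence of nested blocks of segments, and it can be traversed vertically.
A \emph{gate} is a tower with two protruding segments, and it can be traversed from left to right wherever its neighbors lie.
We then prove that a set without many gates side by side contains a large tower (Section~\ref{subsec:terminals}).
To avoid losing a logarithmic factor, this tower has to be assembled from segments of all scales at once.
The main results and the matching constructions are in Section~\ref{subsec:bounds}.
We make no attempt to optimize the constants.

\section{Notation and definitions}
\label{sec:notation}

An alternating path begins and ends with a segment of $S$.
The \emph{length} of an alternating path or polygon is its number of segments of $S$.
The line in the definition of a zigzag is its \emph{axis}.

After a rotation, we may assume that all endpoints have different abscissae.
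For $s\in S$, we denote by $p(s)$ and $q(s)$ its left and right endpoints, by $\ell_s$ its supporting line, and by $I(s)$ its projection on the $x$-axis.
We say that $s$ \emph{covers} $t$ if $I(t)\subset I(s)$.
Two different segments cannot cover each other.

A \emph{stack} is a subset of $S$ together with a vertical line, its axis, that crosses the interior of every member.
The members are ordered from highest to lowest along the axis.
Since they are disjoint, if $s$ is higher than $t$ then $s$ lies above $t$ at every abscissa in $I(s)\cap I(t)$.
The \emph{left reach} and the \emph{right reach} of a member $s$ are the distances from the axis to $p(s)$ and to $q(s)$.
The \emph{left link} of two members $s,s'$ is $p(s)p(s')$, and their \emph{right link} is $q(s)q(s')$.
A segment \emph{blocks} a link if it meets the link and contains neither of its ends.
By reflection, every statement about stacks remains true when left and right, or higher and lower, are exchanged.

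A zigzag \emph{of a stack} is a zigzag formed by members of the stack and having the same axis.
Its links are alternately left and right links.
It has an \emph{upper end} on its highest segment and a \emph{lower end} on its lowest one; if it has length one, either endpoint may serve as the upper end.
Deleting the highest segment and its link moves the upper end to the other side of the axis, and likewise at the bottom.
Hence a zigzag of length $k\ge3$ contains one of length at least $k-2\ge k/3$ whose two ends lie on prescribed sides.
We call this operation \emph{trimming}.

A \emph{descending tower} is a stack $T$ partitioned into nonempty \emph{blocks} $B_1,\dots,B_m$ such that, for $i<j$, every member of $B_i$ covers, and is higher than, every member of $B_j$.
An \emph{ascending tower} is defined with ``lower'' in place of ``higher''.
The \emph{value} of a tower is
\[ \val(T)=\sum_{i=1}^m\sqrt{|B_i|}, \]
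and the empty tower has value $0$.
Any stack is a tower with one block.
A subset of a tower is again a tower, with the induced blocks, and $\val(T_1\cup T_2)\le\val(T_1)+\val(T_2)$ for subsets $T_1,T_2$ of a tower.

A \emph{gate} is a stack formed by a nonempty tower $T$, a segment $g^-$ lower than all of $T$, and a segment $g^+$ higher than all of $T$, such that no member of $T$ covers $g^-$ or $g^+$.
Its value is $\val(T)$.
Its \emph{span} is the union of the projections of all its segments, which is a closed interval.

Finally, two points $u,v$ are \emph{terminals} for a set of segments if $u$ lies strictly to the left and $v$ strictly to the right of all the segments, and no three points among $u$, $v$ and the endpoints are collinear.
A \emph{$uv$-path} is a simple path from $u$ to $v$ that consists of a link, an alternating path and another link.
It lies in the vertical slab between $u$ and $v$, and touches the boundary of this slab only at $u$ and $v$.
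We denote by $\alpha_{uv}(S)$ the largest length of a $uv$-path.
For each segment $s$, the path $u,p(s),q(s),v$ is $x$-monotone, so it is a $uv$-path of length one.

\section{Segments crossed by a line}
\label{sec:stacks}

This section deals with a single stack.
We first describe when a link can be blocked.
We then construct zigzags in stacks and in towers, and $uv$-paths in gates.

\subsection{Blocked links}

\begin{lemma}\label{lem:side}
Let $s$ and $t$ be different members of a stack, and let $z\notin\ell_t$ be a point to the left of $p(s)$.
If $t$ meets the segment $zp(s)$, then $t$ has larger left reach than $s$.
Moreover, $z$ lies below $\ell_t$ if $t$ is lower than $s$, and above $\ell_t$ if $t$ is higher than $s$.
\end{lemma}

\begin{proof}
The common point is not $p(s)$, so it lies to the left of $p(s)$.
This proves the first claim and shows that $I(t)$ contains the abscissa of $p(s)$.
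Hence $p(s)$ is above $\ell_t$ if $t$ is lower than $s$, and below $\ell_t$ otherwise.
Since $zp(s)$ meets $\ell_t$, the point $z$ is on the opposite side.
\end{proof}

\begin{lemma}\label{lem:block}
Let $s$ and $s'$ be consecutive members of a stack, where $s'$ has the larger left reach.
If a member $t$ blocks their left link, then the following statements hold.
\begin{enumerate}[(i)]
\item The left reach of $t$ is strictly between those of $s$ and $s'$.
\item In the order of the stack, $s$ lies between $s'$ and $t$, and every member between $s$ and $t$ has smaller left reach than $s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:side}, $t$ has larger left reach than $s$.
Let $r$ be any member whose left reach is at least that of $s'$, possibly $r=s'$, and assume by symmetry that $r$ is higher than $s$.
As $s$ and $s'$ are consecutive, $r$ is equal to or higher than $s'$.
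The link projects into $I(r)$ and lies strictly below $r$, except for the point $p(s')$ when $r=s'$.
It is therefore blocked neither by $r$ nor by a member higher than $r$.
Thus $t\ne r$, and $r$ is not between $s$ and $t$.
Applying this to every such $r$ gives both statements.
\end{proof}

The next lemma shows that we never have to check whether two links cross.

\begin{lemma}\label{lem:simple}
Let $s_1,\dots,s_k$ be members of a stack, listed from highest to lowest, and join consecutive ones alternately by left and right links.
If the two free endpoints are on different sides of the axis, we allow them to be linked to terminals on the respective sides.
If no link is blocked by any $s_i$, then the resulting path is simple.
\end{lemma}

\begin{proof}
By general position, a link meets the segments containing its ends only at those ends.
Links on different sides of the axis are disjoint.
So consider two links $e$ and $f$ on the left side.
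At most one of them contains a terminal, and we may assume that $e=p(s_i)p(s_{i+1})$.
Let $\gamma$ be the simple quadrilateral formed by $e$, the parts of $s_i$ and $s_{i+1}$ to the left of the axis, and the piece of the axis between them.

For $j\notin\{i,i+1\}$, the segment $s_j$ avoids $\gamma$ and meets the axis outside $\gamma$, so $p(s_j)$ is outside $\gamma$.
The left terminal is outside $\gamma$ as well.
Hence both ends of $f$ are outside $\gamma$.
But $f$ can meet $\gamma$ only on $e$, and it would then cross $\gamma$ exactly once, which is impossible.
\end{proof}

\subsection{Zigzags in stacks and towers}

We begin with the bound given by monotone slopes.
We claim no novelty for its order of magnitude, which leads to the $\Omega(n^{1/3})$ bound of~\cite{PP05}: among $n$ intervals, either $\Omega(n^{1/3})$ are pairwise disjoint or $\Omega(n^{2/3})$ have a common point.
We include a proof because we need the path to be a zigzag.

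\begin{theorem}\label{theo:stack}
Every stack with $m\ge1$ members has a zigzag of length at least $\sqrt m/5$.
\end{theorem}

The links on one side will come from disjoint rays.
Those on the other side are provided by the following lemma.

\begin{lemma}\label{lem:pairs}
Every stack $D$ with $k$ members has a subset $D'$ containing at least $(k-1)/8$ disjoint pairs of members that are consecutive in $D'$ and whose left link is not blocked in $D'$.
\end{lemma}

\begin{proof}
It suffices to find $(k-1)/4$ such pairs that are not necessarily disjoint, since we can then keep those in odd positions or those in even positions.
Assume that $k\ge2$ and consider the sequence of left reaches.
Reading the stack from the top or from the bottom, we may assume that it has $d\ge(k-1)/2$ \emph{descents}, that is, consecutive pairs in which the reach decreases.
Call a maximal decreasing block of at least two consecutive members a \emph{run}, and let $\rho$ be the number of runs.

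First take $D'=D$.
If $s$ is the last member of a run other than the final one, then both neighbors of $s$ have larger reach than $s$.
Let $s'$ be the one with the smaller reach and $s''$ the other one.
By Lemma~\ref{lem:block}, the left link of $s$ and $s'$ is blocked neither by $s''$, nor by a member beyond $s''$, nor by a member beyond $s'$.
This gives $\rho-1$ different unblocked pairs.

Now let $D'$ be the union of the runs.
All $d$ descents are consecutive in $D'$.
Suppose that a descent $(s',s)$ is blocked in $D'$.
By Lemma~\ref{lem:block}, some member of $D'$ after $s$ has larger reach than $s$, and the first such member $h$ has smaller reach than $s'$.
The predecessor of $h$ in $D'$ has smaller reach than $h$, so $h$ begins a run other than the first one.
Furthermore, $s'$ is the last member of $D'$ before $h$ with larger reach than $h$, so $h$ determines the descent.
Hence at least $d-\rho+1$ descents are unblocked.

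Finally, $\max\{\rho-1,\,d-\rho+1\}\ge d/2\ge(k-1)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:stack}]
By the Erd\H{o}s--Szekeres Theorem~\cite{ES35}, every sequence of $m$ real numbers has a weakly monotone subsequence with at least $\sqrt m$ terms.
So there is a set $D$ of $k\ge\sqrt m$ members whose slopes are monotone in the order of the stack.
Their supporting lines are pairwise disjoint on one side of the axis, say on the right.

Keep only the members of $D$ in the pairs given by Lemma~\ref{lem:pairs}.
Join the two members of each pair by their left link, and join successive pairs by right links.
The left links are not blocked.
Neither is a right link, because both its ends lie on the same side of $\ell_t$ for every other kept member $t$.
By Lemma~\ref{lem:simple} we obtain a zigzag of length at least $(k-1)/4$.
A single segment is also a zigzag, and $\max\{1,(k-1)/4\}\ge k/5$.
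\end{proof}

In a tower, the zigzags of the different blocks can be concatenated.

\begin{theorem}\label{theo:tower}
Every nonempty tower $T$ has a zigzag of length at least $\val(T)/100$.
\end{theorem}

\begin{proof}
Assume that $T$ is descending, with blocks $B_1,\dots,B_m$, and let $w=\val(T)$.
If we take one member from each block, the reaches decrease on both sides.
By Lemmas~\ref{lem:block}(i) and~\ref{lem:simple}, these members form a zigzag of length $m$.

We now construct a second zigzag.
Either the blocks with odd index or those with even index have total value at least $w/2$.
Among them, let $B_{i_1},\dots,B_{i_h}$, with $i_1<\dots<i_h$, be the ones with at least $450$ members.
Since $\sqrt{450}<22$, we have
\[ \sum_{j=1}^h\sqrt{|B_{i_j}|}\ge \frac w2-22m. \]
For $j\ge2$ choose a segment $r_j\in B_{i_j-1}$; this block is none of the selected ones.
Each $t\in B_{i_j}$ is lower than $r_j$, so at least one endpoint of $r_j$ is above $\ell_t$.
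Hence there are a side $\sigma_j$ of the axis and a set $B'_j$, consisting of at least half of $B_{i_j}$, such that the endpoint of $r_j$ on side $\sigma_j$ is above $\ell_t$ for all $t\in B_j'$.
Put $B_1'=B_{i_1}$.

By Theorem~\ref{theo:stack}, $B'_j$ has a zigzag of length at least $\frac15\sqrt{|B_{i_j}|/2}\ge3$.
Trim it to a zigzag $Z_j$ whose upper end is on side $\sigma_j$ (if $j\ge2$) and whose lower end is on the side opposite to $\sigma_{j+1}$ (if $j<h$).
The length of $Z_j$ is at least $\frac1{15}\sqrt{|B_{i_j}|/2}\ge\sqrt{|B_{i_j}|}/22$.
By the choice of sides, $Z_1,r_2,Z_2,\dots,r_h,Z_h$ can be joined so that left and right links alternate.
We check that no link is blocked in the stack formed by these segments.
\begin{itemize}
\item A link of $Z_j$ is not blocked within $Z_j$. Any other segment covers all of $Z_j$ or is covered by all of $Z_j$, so it is excluded by Lemma~\ref{lem:block}(i).
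\item By Lemma~\ref{lem:block}, a segment blocking the link from $Z_{j-1}$ to $r_j$ would be lower than $r_j$ and have larger reach on that side. But $r_j$ covers all the lower segments.
\item By Lemma~\ref{lem:block}, a segment $t$ blocking the link from $r_j$ to the highest segment $s$ of $Z_j$ would be lower than $s$ and have larger reach on side $\sigma_j$, so it would belong to $Z_j$. By Lemma~\ref{lem:side}, the endpoint of $r_j$ on that side would be below $\ell_t$, contrary to the choice of $B'_j$.
\end{itemize}
By Lemma~\ref{lem:simple} we obtain a zigzag of length at least $w/44-m$; if $h=0$, this quantity is not positive.
The longer of the two zigzags has length at least $w/88$.
\end{proof}

\subsection{Traversing a gate}

The ends of a zigzag may be hidden from a terminal by the zigzag itself.
The two extra segments of a gate remove this obstacle, wherever the terminals are.

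\begin{theorem}\label{theo:gate}
For every gate of value $w$ and any terminals $u,v$ for it, the segments of the gate admit a $uv$-path of length at least $w/3000$.
\end{theorem}

\begin{proof}
Let the gate consist of $T$, $g^-$ and $g^+$.
If $w<3000$, a single segment suffices, so assume that $w\ge3000$.
We distribute the members $t$ of $T$ into ten classes.
Two classes consist of those $t$ for which $u$ is above and $v$ below $\ell_t$, or the other way round.
If $u$ and $v$ are both above $\ell_t$, we compare $t$ with $g=g^-$.
Since $t$ does not cover $g$, and $g$ is below $\ell_t$ at the axis, one of the following two conditions or one of their left-right mirror images holds:
\begin{enumerate}[(1)]
\item $g$ has larger left reach and smaller right reach than $t$;
\item $g$ covers $t$, and $q(g)$ is below $\ell_t$.
\end{enumerate}
This gives four more classes, with ties broken arbitrarily.
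The last four classes are defined symmetrically, using $g^+$, for those $t$ such that $u$ and $v$ are both below $\ell_t$.

Some class has value at least $w/10$.
By Theorem~\ref{theo:tower} it has a zigzag of length at least $w/1000\ge3$.
After trimming we get a zigzag $Z$ of length at least $w/3000$ with ends on any sides we prescribe.
Let $s^+$ and $s^-$ be its highest and lowest segments.
Up to reflections, there are two cases.

\paragraph{Case A} The point $u$ is above and $v$ is below $\ell_t$ for all $t$ in the class.
Take $Z$ with its upper end on the left and its lower end on the right, and add the links $up(s^+)$ and $q(s^-)v$.
By Lemma~\ref{lem:side}, a segment $t$ of $Z$ blocking the first link would have $u$ below $\ell_t$, and one blocking the second link would have $v$ above $\ell_t$.
Hence neither is blocked, and Lemma~\ref{lem:simple} gives a $uv$-path.

\paragraph{Case B} Both $u$ and $v$ are above $\ell_t$ for all $t$ in the class, and either (1) holds for all $t$ or (2) holds for all $t$.
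Take $Z$ with both ends on the right.
Add the segment $g$ and the links $up(g)$, $q(g)q(s^-)$ and $q(s^+)v$.
We check that no link is blocked by $g$ or by a segment of $Z$.
\begin{itemize}
\item The link $up(g)$ is not blocked, because $g$ has the largest left reach.
\item On each side, the reach of $g$ is larger than all the reaches in $Z$ or smaller than all of them. By Lemma~\ref{lem:block}(i), $g$ blocks no link of $Z$.
\item Consider $q(g)q(s^-)$. Under (1), Lemma~\ref{lem:block}(ii) says that a blocking segment is lower than $g$, and there is none. Under (2), Lemma~\ref{lem:side} says that a blocking segment $t$ has $q(g)$ above $\ell_t$, which is false.
\item By Lemma~\ref{lem:side}, no segment of $Z$ blocks $q(s^+)v$. Under (1), $g$ has too small a right reach to block it. Under (2), the part of $g$ to the right of the axis is strictly below $\ell_{s^+}$, while the link is on or above this line.
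\end{itemize}
Lemma~\ref{lem:simple} again gives a $uv$-path.
\end{proof}

\section{Arbitrary sets of segments}
\label{sec:general}

We now drop the assumption that the segments are crossed by a line.
We first compare zigzags with paths between two terminals.
We then close these paths into polygons and determine the order of $\alpha^{\min}(n)$.

\subsection{Paths between two terminals}
\label{subsec:terminals}

\begin{theorem}\label{theo:terminals}
For every set $S$ of $n\ge1$ pairwise-disjoint segments and any terminals $u,v$ for $S$,
\[ n\le 4.5\cdot10^{10}\,\zeta(S)\,\alpha_{uv}(S). \]
\end{theorem}

The proof rests on three lemmas.
The first one replaces horizontal distance by a measure that records how many segments a $uv$-path can collect.
Its last step is the standard duality between packing and piercing weighted intervals.

\begin{lemma}\label{lem:measure}
There is a measure $\mu$ on $\R$ with $\mu(\R)\le2\alpha_{uv}(S)$ such that $\mu(I(s))\ge1$ for all $s\in S$, and the span of every gate of value $w$ has measure at least $w/3000$.
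\end{lemma}

\begin{proof}
An \emph{item} is either an interval $I(s)$, with weight $1$, or the span of a gate of value $w$, with weight $w/3000$.
There are finitely many items.
By Theorem~\ref{theo:gate}, the segments of an item admit a path between any two terminals for them, of length at least the weight of the item.

We claim that pairwise-disjoint items have total weight at most $2\alpha_{uv}(S)$.
List them from left to right, and select those in odd positions or those in even positions so as to keep at least half of the weight.
From each of the other items take one segment, which we call a \emph{relay}.
Traverse each selected item from the right endpoint of the preceding relay to the left endpoint of the following one, using $u$ or $v$ when the relay does not exist.
If the list begins or ends with a relay, link that relay to $u$ or to $v$.
These pieces and the relays lie in consecutive vertical slabs, and meet the boundaries of their slabs only at their ends.
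They therefore form a $uv$-path, and the claim follows.

Let $F(x)$ be the largest total weight of pairwise-disjoint items contained in $(-\infty,x]$.
This is a nondecreasing step function that grows from $0$ to at most $2\alpha_{uv}(S)$.
Let $\mu$ have an atom at each jump of $F$, with mass equal to the jump.
An item $[x,y]$ can be added to any family of disjoint items contained in $(-\infty,x)$.
Hence $\mu([x,y])=F(y)-F(x^-)$ is at least the weight of the item.
\end{proof}

For a positive integer $b$, we say that a stack is \emph{$b$-bounded} if it contains no gate of value greater than $b$.
Such a stack is close to being nested.

\begin{lemma}\label{lem:find}
Every $b$-bounded stack $Q$ contains a descending tower and an ascending tower, possibly empty, whose blocks have size $b^2$ and whose values add up to at least $|Q|/(6b)-b$.
\end{lemma}

\begin{proof}
Form $\lfloor|Q|/(6b^2)\rfloor$ disjoint groups of $6b^2$ consecutive members, and fix a group $G$.
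Call $s\in G$ a \emph{roof} if it covers all the members of $Q$ lower than $G$, and a \emph{floor} if it covers all the members of $Q$ higher than $G$.

At most $4b^2$ members of $G$ are neither roofs nor floors.
This is trivial if $Q$ has no member lower than $G$ or no member higher than $G$.
Otherwise, among the members lower than $G$, let $g_1^-$ have the largest left reach and $g_2^-$ the largest right reach.
Define $g_1^+$ and $g_2^+$ in the same way among the members higher than $G$.
A segment of $G$ that is neither a roof nor a floor fails to cover some $g_i^-$ and some $g_j^+$.
For each of the four pairs $(i,j)$, the segments of $G$ that cover neither $g_i^-$ nor $g_j^+$, if there are any, form the single block of a gate.
So there are at most $b^2$ of them.

It follows that $G$ contains $b^2$ roofs or $b^2$ floors.
Choose such a set as a block in every group.
The blocks of roofs form a descending tower, the blocks of floors form an ascending tower, and each block has value $b$.
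\end{proof}

The third lemma lets us combine towers of different scales.
It is essential that the loss is additive.

\begin{lemma}\label{lem:merge}
Let $T$ and $U$ be descending towers in a $b$-bounded stack, with blocks of size at most $b^2$, and suppose that no member of $U$ covers a member of $T$.
Then $T\cup U$ contains a descending tower with blocks of size at most $b^2$ and value at least $\val(T)+\val(U)-6b$.
\end{lemma}

\begin{proof}
We start with an observation.
Let $X$ be a subset of $T$ or of $U$, and let $g$ be a member of the stack that is lower than all of $X$ and is covered by no member of $X$.
Then $\val(X)\le2b$.
Indeed, the first block of $X$ has value at most $b$.
The remaining blocks, if any, form a gate together with $g^-=g$ and any segment $g^+$ of the first block, so their total value is at most $b$ as well.

If $T$ is empty, there is nothing to prove.
Otherwise let $g$ be its lowest member.
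By the observation, the members of $U$ that are higher than $g$ have value at most $2b$.
Delete them, and let $U'$ be the rest of $U$, which is lower than all of $T$.
If $U'$ is empty, the tower $T$ suffices.
Otherwise, let $g_1,g_2\in U'$ have the largest left reach and the largest right reach.
For $i=1,2$, the members of $T$ that do not cover $g_i$ have value at most $2b$, again by the observation.
Delete them too.
Every remaining member of $T$ covers all of $U'$, so the remaining blocks of $T$, followed by the blocks of $U'$, form a descending tower.
The total loss of value is at most $6b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:terminals}]
Write $\zeta=\zeta(S)$ and $K=6000$.
Let $\mu$ be the measure of Lemma~\ref{lem:measure}, and put $\lambda(s)=\mu(I(s))\ge1$ for $s\in S$.
Since
\[ \int\sum_{s:\,x\in I(s)}\frac1{\lambda(s)}\,d\mu(x)=n, \]
there is an abscissa $x$ such that the set $Q=\{s\in S \mid x\in I(s)\}$ satisfies
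\begin{equation}\label{eq:average}
\sum_{s\in Q}\frac1{\lambda(s)}\ge\frac n{2\alpha_{uv}(S)}.
\end{equation}
The endpoints have different abscissae, so the projections of the members of $Q$ have a common interior point, and $Q$ is a stack.
We bound the sum in~\eqref{eq:average} from above in terms of $\zeta$.

Let $J\ge0$ be the integer with $\zeta\le2^J<2\zeta$.
By Theorem~\ref{theo:stack} we have $|Q|\le25\zeta^2$, so the members with $\lambda(s)>2^J$ contribute at most $25\zeta$ to the sum.
Let $W$ be the contribution of the other members.
For $0\le j\le J$ define
\[ Q_j=\{s\in Q \mid 2^{j-1}<\lambda(s)\le2^j\} \quad\text{and}\quad b_j=K2^j. \]
Then $W\le2\sum_j|Q_j|/2^j$ and $\sum_jb_j<4K\zeta$.
The span of a gate is the union of the projections of two of its segments.
Hence a gate contained in $Q_0\cup\dots\cup Q_j$ has a span of measure at most $2^{j+1}$, and its value is at most $3000\cdot2^{j+1}=b_j$.
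That is, $Q_0\cup\dots\cup Q_j$ is $b_j$-bounded.

Apply Lemma~\ref{lem:find} to each $Q_j$ with $b=b_j$.
The values of all the resulting towers add up to at least
\[ \sum_{j=0}^J\left(\frac{|Q_j|}{6b_j}-b_j\right)\ge\frac W{12K}-4K\zeta. \]
Reflecting in a horizontal line if necessary, we may assume that the descending towers $T_j\subseteq Q_j$ carry at least half of their total value.

We now build descending towers $U_j\subseteq Q_0\cup\dots\cup Q_j$ with blocks of size at most $b_j^2$, starting with $U_0=T_0$.
For $j\ge1$, no member $s$ of $U_{j-1}$ covers a member $t$ of $T_j$, because $\lambda(s)\le2^{j-1}<\lambda(t)$.
So Lemma~\ref{lem:merge} gives a tower $U_j$ with $\val(U_j)\ge\val(U_{j-1})+\val(T_j)-6b_j$.
Summing over $j$ and using Theorem~\ref{theo:tower}, we obtain
\[ 100\zeta\ge\val(U_J)\ge\frac W{24K}-2K\zeta-24K\zeta. \]
Therefore
\[ \sum_{s\in Q}\frac1{\lambda(s)}\le W+25\zeta\le\bigl(24K(100+26K)+25\bigr)\zeta<2.25\cdot10^{10}\,\zeta. \]
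Together with~\eqref{eq:average}, this proves the theorem.
\end{proof}

\subsection{Bounds on $\zeta(S)\pi(S)$ and on $\alpha^{\min}(n)$}
\label{subsec:bounds}

To obtain a polygon, we use the two endpoints of a segment of $S$ as terminals.

\begin{theorem}\label{theo:main}
Every set $S$ of $n\ge2$ pairwise-disjoint segments, with no three endpoints collinear, satisfies $\zeta(S)\,\pi(S)\ge10^{-12}\,n$.
\end{theorem}

\begin{proof}
For different $s,t\in S$, it is impossible that $\ell_s$ meets $t$ and $\ell_t$ meets $s$, since the common point of the two lines would lie on both segments.
Hence there is a segment $g\in S$ whose supporting line meets at most $(n-1)/2$ other segments.
One of the two open half-planes bounded by $\ell_g$ then contains a set $S'\subset S$ of at least $(n-1)/4\ge n/8$ segments.
Choose coordinates in which the endpoints of $g$ are $u=(-1,0)$ and $v=(1,0)$, and $S'$ lies above the $x$-axis.

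For $M>0$, consider the projective map
\[ (x,y)\longmapsto\left(\frac x{1+My},\ \frac y{1+My}\right). \]
It fixes $u$ and $v$, and it is a bijection from the half-plane $y\ge0$ to the strip $0\le y<1/M$.
Both the map and its inverse send segments to segments, so they preserve collinearity, alternating paths and zigzags.
If $M$ is large, the image of $S'$ lies strictly between the lines $x=-1$ and $x=1$.
After a small rotation, all endpoints have different abscissae and $u,v$ are terminals for this image.

By Theorem~\ref{theo:terminals}, the image has a $uv$-path of length at least $|S'|/(4.5\cdot10^{10}\zeta(S))$.
Its preimage is a simple path from $u$ to $v$ that meets $\ell_g$ only at its ends.
Adding $g$ gives an alternating polygon of $S$.
Thus $n\le8|S'|\le3.6\cdot10^{11}\zeta(S)\,\pi(S)$.
\end{proof}

The inequality is tight, up to the constant, for every ratio between its two factors.
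The example consists of nested chords of a convex curve, the setting analyzed in~\cite{JJJ21}.
For $k=m$ it reproves the upper bound of~\cite{PP05}, up to a constant factor.

\begin{theorem}\label{theo:tight}
For all integers $k\ge2$ and $m\ge1$, there is a set $S$ of $km$ pairwise-disjoint segments, with no three endpoints collinear, such that $\pi(S)\le k$, $\zeta(S)\le2m$ and $\alpha(S)\le2m+k$.
\end{theorem}

\begin{proof}
Let $P_i=(i,i^2)$.
For $0\le j<k$, the $j$th \emph{group} consists of the $m$ nested chords $P_{2jm+i}P_{2(j+1)m+1-i}$, for $1\le i\le m$.
Let $S$ be the union of the groups; its segments are pairwise disjoint.

A line that crosses a chord meets the arc of the parabola between its endpoints.
The arcs of different groups are disjoint, so a line crosses chords of at most two groups.
Hence $\zeta(S)\le2m$.

Given a chord $s$, call an endpoint of another chord \emph{inner} if its abscissa is in $I(s)$, and \emph{outer} otherwise.
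An edge from an inner to an outer point crosses $s$.
If $s$ lies on an alternating polygon, then deleting its endpoints leaves a path whose vertices are all inner or all outer.
So a polygon that uses two chords of one group uses no other group, and no polygon uses three chords of one group.
Hence $\pi(S)\le\max\{k,2\}=k$.

Finally, suppose that an alternating path uses two or more chords of a group, and let $s$ be the one that covers the others.
Deleting the endpoints of $s$ leaves at most two subpaths, each of which contains an end of the path.
One of them has only inner vertices, so an end of the path belongs to this group.
Therefore at most two groups contribute more than one chord, and $\alpha(S)\le2m+k$.
\end{proof}

We can now settle the problem of Pach and Pinchasi.

\begin{theorem}\label{theo:path}
For every $n\ge1$ we have $10^{-6}\sqrt n\le\alpha^{\min}(n)\le3\lceil\sqrt n\,\rceil$.
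Hence, $\alpha^{\min}(n)=\Theta(\sqrt n)$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$.
A zigzag is an alternating path, and so is an alternating polygon with one link deleted.
By Theorem~\ref{theo:main}, every set $S$ of $n$ segments satisfies $\alpha(S)^2\ge\zeta(S)\,\pi(S)\ge10^{-12}n$.
For the upper bound, take any $n$ segments of the set of Theorem~\ref{theo:tight} with $k=m=\lceil\sqrt n\,\rceil$.
\end{proof}

\section{Final remarks and open questions}

Theorem~\ref{theo:path} also answers the corresponding covering question.
Removing a longest alternating path from a set of $n$ segments decreases $\sqrt n$ by at least $10^{-6}/2$.
So every set can be partitioned into $O(\sqrt n)$ alternating paths, where different paths may cross.
Theorem~\ref{theo:tight} shows that $\Omega(\sqrt n)$ paths may be needed.

The constants in our lower bounds are very far from those in the constructions.
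It would be interesting to know whether $\alpha^{\min}(n)$ is attained, at least asymptotically, by segments whose endpoints are in convex position.
We also leave open the case in which all the segments are crossed by one line.
Theorem~\ref{theo:stack} gives a path of length $\Omega(\sqrt n)$, but in the sets of Theorem~\ref{theo:tight} with $k=m$ no line crosses more than $2\sqrt n$ segments, so a better bound may hold.

\end{document}
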